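# Bound Information Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Information flow between time series has been divided into intrinsic, shared, and synergistic modes. In that scheme intrinsic flow is defined as a secret-key agreement rate, but it is measured by an upper bound, the intrinsic mutual information. We call the difference *bound flow* and determine, to leading order, which combinations of the four resulting modes can occur. On $d$ symbols they obey one linear budget, in which bound flow counts twice. Every combination within the budget occurs, with the key rate prescribed exactly and the other modes to within $O(\sqrt{\log d}\,\log\log d)$ bits. In particular, the key rate can be exactly zero while the intrinsic mutual information is $(\tfrac12-o(1))\log d$, and the constant $\tfrac12$ is optimal. Independent copies of the first example of bound information, found in 2026, give less than $0.005\log d$. A second construction shows that two tighter bounds can still report $(\tfrac13-o(1))\log d$ when there is no key.

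## I. Introduction

To understand a system with many components, one wants to know which dependencies belong to a given pair of components alone. James, Masante Ayala, Zakirov, and Crutchfield [1] proposed a cryptographic test. They regard flow from a source to a target as intrinsic when the source's past and the target's present can agree on a key that is secret from the rest of the past. This idea splits time-delayed mutual information and transfer entropy [2] into three modes. It has since been applied to collective motion [3] and equipped with neural estimators [4].

No general formula for the key rate is known, so in practice the intrinsic mutual information takes its place. That substitution was recently shown to give false positives: it can be positive when no key exists [5]. The known discrepancy is a few thousandths of a bit per binary symbol. One might therefore hope that a large measured flow guarantees some key.

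We find how large it must be. A measured flow above half the source's entropy guarantees a key, and no smaller fraction does. More generally, we give the whole range of the measured and operational flows, to leading order in the alphabet size.

Section II defines the modes and states the results. Section III reviews earlier bounds and gaps. Section IV gives a transformation that removes all key from a suitable distribution, applies it to curves over a finite field, and derives the range of the decomposition. Section V treats time series, tighter bounds, and the cost of creating correlations. Three appendices contain the supporting estimates.

## II. Four Modes of Information Flow

All alphabets are finite and logarithms are base 2. Write $X$ for the source's past, $Y$ for the target's present, and $Z$ for the eavesdropping past. These belong to Alice, Bob, and Eve. In the basic setting of Ref. [1] they are $X_{-1}$, $Y_0$, and $Y_{-1}$. Put
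$$M=I[X:Y],\qquad T=I[X:Y|Z],\qquad I_\downarrow=\min_{\Pr(\bar z|z)}I[X:Y|\bar Z].$$
These are the time-delayed mutual information, the transfer entropy, and the intrinsic mutual information. Let $S=S(X:Y\|Z)$ be the secret-key rate under unlimited two-way public discussion. The standard bounds [6–8] are
$$M-\min\{I[X:Z],I[Y:Z]\}\le S\le I_\downarrow\le\min\{M,T\}.\tag{1}$$

Keeping $S$ and $I_\downarrow$ distinct gives four nonnegative modes:

- **Secret flow:** $F_{\rm sec}=S$.
- **Bound flow:** $F_{\rm bnd}=I_\downarrow-S$.
- **Shared flow:** $F_{\rm shr}=M-I_\downarrow$.
- **Synergistic flow:** $F_{\rm syn}=T-I_\downarrow$.

The first is what Ref. [1] defines as intrinsic flow. The sum of the first two is what it measures.

> **Theorem 1 (Flow budget).** (a) Every distribution satisfies
> $$F_{\rm sec}+2F_{\rm bnd}+F_{\rm shr}+F_{\rm syn}\le\min\{H[X],H[Y]\}.$$
> (b) Suppose four nonnegative numbers satisfy $x_{\rm sec}+2x_{\rm bnd}+x_{\rm shr}+x_{\rm syn}\le\log d$. Then some distribution with $|\mathcal X|,|\mathcal Y|\le d$ has $F_{\rm sec}=x_{\rm sec}$ exactly, and has each other mode within $O(\sqrt{\log d}\,\log\log d)$ of its prescribed value. The error is uniform as $d\to\infty$.

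Part (a) follows quickly from Eq. (1). Part (b) says that there is no other constraint at leading order. It rests on a nearly pure example of bound flow.

> **Theorem 2 (Maximal bound flow).** For every integer $r\ge64$ there is a distribution with $|\mathcal X|=|\mathcal Y|=d=2^{2r^2}$ such that
> $$S=0,\qquad I_\downarrow\ge\tfrac12\log d-14\,r\log r .$$

By part (a), these distributions have $F_{\rm shr}+F_{\rm syn}\le28r\log r$. Hence $M$, $T$, and $I_\downarrow$ all equal $(\tfrac12+o(1))\log d$. The three-mode decomposition labels almost all of this flow intrinsic, although none of it is secret.

## III. Extant Bounds and Gaps

Renner and Wolf [9] showed that $I_\downarrow$ can greatly exceed $S$. Their examples mix shared and synergistic dependence to reach $I_\downarrow\approx\frac12\log d$ with only one bit of key. Diluting these examples makes the key rate arbitrarily small, but leaves it positive.

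Whether $S$ can vanish exactly while $I_\downarrow>0$ was the bound-information problem of Gisin and Wolf [10]. Exact vanishing is harder to arrange because Alice and Bob may discard almost all their data and exploit arbitrarily rare events. It is also what matters for detecting flow, since the criterion of Ref. [1] asks whether any key exists.

Pauwels, Gisin, and Renner [5] solved the problem with two bits and a trit. Their example has $I_\downarrow\le T=\frac12(1-h(4/9))<0.005$, where $h$ is the binary entropy. Its independent copies therefore have $I_\downarrow<0.005\log d$. Related zero-key results hold for quantum eavesdroppers [11, 12], and Ref. [12] uses random subsets as auxiliary variables, as we do below.

Two tighter bounds are the reduced intrinsic information [9] and a bound of Gohari and Anantharam [13]:
$$I_{\downarrow\downarrow}=\inf_U\big(I[X:Y\downarrow ZU]+H[U]\big),\qquad I_{\min}=\inf_U\big(I[X:Y|U]+I[XY:U|Z]\big).$$
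Here $U$ is any variable jointly distributed with $(X,Y,Z)$. They satisfy $S\le I_{\min}\le I_{\downarrow\downarrow}\le I_\downarrow$ [13]. It is also known that $I_{\downarrow\downarrow}$ is positive whenever $I_\downarrow$ is [14].

We take the balance of shared against synergistic dependence from Ref. [9], and the strategy for certifying zero key from Ref. [5]. The new ingredients are the decoy transformation of Sec. IV B and the two families to which it is applied.

## IV. Large Flow Without a Key

### A. Comparing eavesdroppers

Let $Z$ and $J$ be outputs of two channels with a common input $\Omega$. The first is *less noisy* [15], written $Z\succeq J$, if $I[U:Z]\ge I[U:J]$ for every joint law of $(U,\Omega)$.

Gohari, Günlü, and Kramer [16, Prop. 1] proved that if $Z\succeq J$ as channels from $(X,Y)$, then $S(X:Y\|Z)\le S(X:Y\|J)$. The order is preserved when both channels are preceded by a common channel. So, for any $\Omega$ that determines $(X,Y)$,
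$$Z\succeq J\ \text{ as channels from }\Omega\quad\Longrightarrow\quad S\le I[X:Y|J].\tag{2}$$

We will arrange that $X$ and $Y$ are independent given $J$. The difficulty is that the comparison must hold for every input law, including those concentrated on very small sets.

### B. Lists and decoys

Let $K$ be uniform on a finite set. We use two kinds of partial knowledge of $K$.

- A *$k$-list* for $K$ is a tuple $L=(L_1,\dots,L_k)$ of pairwise independent uniform entries with $K=L_\iota$. The index $\iota$ is uniform and independent of $L$.
- A *$\lambda$-blur* of $K$ is a pair $(W,O)$, with $W$ independent of $K$, such that $\operatorname{Var}\mathbb E[g(K)|W,O]\le\lambda\operatorname{Var}g(K)$ for every real function $g$.

A blur may still identify $K$ once the input is restricted to a sparse set. To prevent this we add a second, irrelevant blur, the *decoy*, and occasionally swap the two.

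**Lemma 1.** *Let $0<\kappa\le1/3$ and $\lambda\le\kappa^3/(48k)$. Let $Z$ reveal $K$ with probability $3\kappa$ and otherwise give a $k$-list for $K$, with the two cases marked. Let $(W,O)$ be a $\lambda$-blur of $K$, and draw $O'$ afresh from $\Pr(O|W)$. Let $J=(W,O,O')$ with probability $1-\kappa$, and $J=(W,O',O)$ otherwise. Then $Z\succeq J$ as channels from $K$.*

The proof is in App. A. The swap can be produced by independent choices of Alice and Bob, so it does not spoil conditional independence.

To state this, call $(X^\circ,Y^\circ,Z^\circ)$ a *$(k,\lambda)$-seed* if there are variables $(W,O)$, and functions $K$ and $\Sigma$ of $(X^\circ,Y^\circ)$, with the following properties.

1. $X^\circ$ and $Y^\circ$ are independent given $(W,O)$.
2. Each of $Z^\circ$ and $(W,O)$ depends on $(X^\circ,Y^\circ)$ only through $(K,\Sigma)$. Also, $O$ is independent of $\Sigma$ given $W$.
3. Given any value of $\Sigma$, the variable $K$ is uniform, $(W,O)$ is a $\lambda$-blur of $K$, and $Z^\circ=(\Sigma,L)$ with $L$ a $k$-list for $K$.

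**Proposition 1 (Decoy transformation).** *Let $m\ge6$, and take a $(k,\lambda)$-seed with $48\,k\lambda m^6\le1$. There is a distribution with the same alphabets for Alice and Bob such that*
$$S=0,\qquad I_\downarrow\ge(1-\tfrac3m)I_\downarrow^\circ-1,\qquad I_{\min}\ge(1-\tfrac3m)I_{\min}^\circ-1,$$
*where $\circ$ marks the seed's values.*

*Proof.* Draw $(W,O)$, draw $O'$ afresh from $\Pr(O|W)$, and set $J=(W,O,O')$. Toss independent coins $\xi_X,\xi_Y$, each equal to 1 with probability $1/m$. Draw $X$ from $\Pr(X^\circ|W,O)$, using $O'$ in place of $O$ if $\xi_X=1$. Draw $Y$ independently in the same way, using $\xi_Y$. Then $I[X:Y|J]=0$.

Given $\xi_X=\xi_Y$, the pair $(X,Y)$ has the seed's law. In that case both parties used $O'$ with probability
$$\kappa=\frac1{1+(m-1)^2}\in\Big[\frac1{m^2},\frac2{m^2}\Big].$$
In particular, $\lambda\le\kappa^3/(48k)$.

Put $\Omega=(X,Y,\xi_X\oplus\xi_Y)$. If the coins differ, Eve receives $\Omega$. If they agree, she receives $\Omega$ with probability $3\kappa$, and otherwise a sample of $\Pr(Z^\circ|X^\circ,Y^\circ)$ at $(X,Y)$. Call this last event $\mathcal G$, and let her output $Z$ record whether it occurred. Then $\Pr(\mathcal G)\ge1-2/m-6/m^2\ge1-3/m$. Given $\mathcal G$, the triple has the seed's law.

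Let $\tilde\Sigma=\Omega$ when the coins differ and $\tilde\Sigma=\Sigma$ when they agree. This is a function of $\Omega$ and also of $Z$. For any law of $(U,\Omega)$,
$$I[U:Z]=I[U:\tilde\Sigma]+I[U:Z|\tilde\Sigma]\ge I[U:\tilde\Sigma]+I[U:J|\tilde\Sigma]\ge I[U:J].$$
To check the middle step, fix $\tilde\Sigma$. If the coins differ, $\Omega$ is fixed and both conditional terms vanish. If they agree, properties 2 and 3 show that $J$ is the output of the decoy channel of Lemma 1 on input $K$. They also show that $Z$ determines the output of that lemma's list channel, so the lemma applies. Thus $Z\succeq J$, and Eq. (2) gives $S=0$.

For any variables $U,C$, the chain rule gives
$$I[X:Y|U]\ge I[X:Y|U,C]-H[C].\tag{3}$$
Taking $C$ to be the indicator of $\mathcal G$ yields $I[X:Y|U]\ge\Pr(\mathcal G)\,I[X:Y|U,\mathcal G]-1$. Since $Z$ determines that indicator, also $I[XY:U|Z]\ge\Pr(\mathcal G)\,I[XY:U|Z,\mathcal G]$. Both lower bounds follow. ∎

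### C. A seed built from curves

We now need a seed with large $I_\downarrow^\circ$. Alice and Bob will nearly share a variable $K$, and will also hold independent variables $A$ and $B$. Eve lowers their dependence by disclosing $K$ and raises it by disclosing $D=A+B$. We give her a curve passing through both $K$ and $D$. The next lemma shows that whatever she discloses about $K$, she discloses almost as much about $D$.

**Lemma 2.** *Let $f(t)=f_0+f_1t+f_2t^2$ have coefficients in $\mathbb F_q^r$ with any joint law, and suppose $m=r\log q$ is an integer. Let $\iota$ be uniform on $\mathbb F_q\setminus\{0\}$ and independent of $f$. Then*
$$H[f(0)]\le H[f(\iota)]+\gamma,\qquad \gamma=r\log(rm)+\log(m+1)+5 .$$

This is a Shannon-entropy form of the curve-merger theorem of Dvir and Wigderson [17, 18], which grew out of the finite-field Kakeya theorem [19]. Green and Ruzsa [20] give a related entropy inequality. Appendix B proves the form stated here.

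*Proof of Theorem 2.* Put $q=2^r$, $m=r^2$, and $G=\mathbb F_q^r$. We also regard $G$ as the binary space $\mathbb F_2^m$.

**Directions.** Let $N=6m$. Fix $e_1,\dots,e_N\in G$ such that every nontrivial character $\chi$ of $G$ has $\chi(e_i)=-1$ for at least $N/4$ indices. Such vectors exist: by Hoeffding's inequality, a random choice fails with probability at most $2^me^{-N/8}<1$.

**Alice and Bob.** Form a set $E$ by including each index independently with probability $\theta=3/r$. Let $W$ be the binary span of $\{e_i:i\in E\}$, and let $O$ be a uniform coset of $W$. Draw $K$ and $\tilde K$ independently and uniformly from $O$. Draw $A$ and $B$ uniformly from $G$, independently of each other and of everything else. Set
$$X^\circ=(K,A),\quad Y^\circ=(\tilde K,B),\quad \Delta=K+\tilde K,\quad D=A+B,\quad\Sigma=(\Delta,D).$$

The variable $K$ is uniform on $G$ and independent of $(W,\Sigma)$, and $O=K+W$. Given $W$, the displacement $\Delta$ is uniform on $W$. We may therefore write $\Delta=\sum_{i\in\Gamma}e_i$, with $\Gamma$ a uniform subset of $E$. Hence
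$$H[\Delta]\le H[\Gamma]=N\,h(\theta/2)\le9r(\log r+1).\tag{4}$$

**The blur.** Fix $\Gamma$ and a nontrivial $\chi$. If $\chi(e_i)=-1$ for some $i\in\Gamma$, then $\chi$ is nontrivial on $W$. Otherwise, at least $N/4$ indices outside $\Gamma$ have $\chi(e_i)=-1$. Given $\Gamma$, each lies in $E$ independently with probability at least $\theta/2$. In either case $\chi$ is trivial on $W$ with conditional probability at most
$$\lambda=e^{-\theta N/8}=e^{-9r/4}.$$
Averaging over $\Gamma$ gives the same bound conditional on $\Sigma$.

Averaging a function over $K+W$ retains exactly those Fourier components that are trivial on $W$. By Parseval's identity, $(W,O)$ is thus a $\lambda$-blur of $K$ given $\Sigma$.

**Eve.** Draw $\iota$ uniformly from $\mathbb F_q\setminus\{0\}$. Draw $f$ uniformly among curves of degree at most two with $f(0)=D$ and $f(\iota)=K$. Give Eve $Z^\circ=(\Sigma,(f(t))_{t\ne0})$, which is equivalent to $(\Delta,f)$.

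Since $(K,D)$ is uniform and independent of $\Delta$, the curve $f$ is uniform and $f,\iota,\Delta$ are mutually independent. The values of a uniform quadratic curve at three distinct points are independent and uniform. So, given $\Sigma$, Eve holds a $k$-list for $K$ with $k=q-1$. Properties 1–3 of a seed now hold. For $r\ge64$,
$$48\,k\lambda m^6\le48\,r^{12}\,2^r e^{-9r/4}\le1 .$$

**Intrinsic information.** Let $\bar Z$ be any processing of $Z^\circ$, and put $C=(\bar Z,\Delta)$. Each of $A$ and $B$ is uniform and independent of $(K,D,C)$. Therefore
$$I[X^\circ:Y^\circ|C]=H[K|C]+I[A:B|K,C]=H[K|C]+m-H[D|K,C].$$
The index $\iota$ is independent of $(f,C)$. Applying Lemma 2 for each value of $C$ gives
$$H[D|K,C]\le H[f(0)|C]\le H[K|C]+\gamma .$$
With Eq. (3), this shows $I_\downarrow^\circ\ge m-\gamma-H[\Delta]$.

Proposition 1 and Eq. (4) now give a distribution with $S=0$ and
$$I_\downarrow\ge m-\gamma-H[\Delta]-4\ge m-12r\log r-9r-\log(r^2+1)-9 .$$
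For $r\ge64$ this is at least $m-14r\log r$. Finally, $d=|G|^2=2^{2m}$. ∎

### D. The range of the decomposition

*Proof of Theorem 1.* By Eq. (1),
$$T\le H[X|Z]=H[X]-I[X:Z]\le H[X]-M+S,$$
and the same holds with $Y$ in place of $X$. The left side of the budget equals $M+T-S$. This proves (a).

For (b), combine four independent blocks. The first three are versions of the canonical examples of Ref. [1].

| Mode | Block | Flow | Symbols per party |
|---|---|---|---|
| Secret | $X=Y$ with entropy $x_{\rm sec}$, and $Z$ constant | $x_{\rm sec}$ | $\lceil2^{x_{\rm sec}}\rceil$ |
| Shared | $X=Y=Z$, uniform on $n_1$ bits | $n_1$ | $2^{n_1}$ |
| Synergistic | independent uniform $n_2$-bit strings, and $Z=X\oplus Y$ | $n_2$ | $2^{n_2}$ |
| Bound | Theorem 2 | $r^2-O(r\log r)$ | $2^{2r^2}$ |

Take
$$n_1=\lfloor(x_{\rm shr}-1)_+\rfloor,\qquad n_2=\lfloor(x_{\rm syn}-1)_+\rfloor,\qquad r=\big\lfloor\sqrt{(x_{\rm bnd}-1)_+}\big\rfloor,$$
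and omit the bound block if $r<64$. If only the secret block is nontrivial, it fits in $d$ symbols. Otherwise the subtracted bit pays for rounding up its alphabet. So the product uses at most $d$ symbols per party.

Both $M$ and $T$ add over independent blocks, and so does $I_\downarrow$. Product channels give one direction. For the other, use the chain-rule inequality familiar from squashed entanglement [21]:
$$I[X_1X_2:Y_1Y_2|\bar Z]\ge I[X_1:Y_1|\bar Z]+I[X_2:Y_2|\bar Z,X_1,Y_1].$$
By independence, the two conditioning variables on the right are processings of $Z_1$ and $Z_2$, respectively.

It remains to find the product's key rate. The secret block alone gives $S\ge x_{\rm sec}$. Let $C$ be the shared block's symbol. Let $Z\succeq J$ be the bound block's variables from Proposition 1, taken constant if that block is absent. Conditioning on $C$ shows that $(Z,C)\succeq(J,C)$, and Eve holds $(Z,C)$. Given $(J,C)$, only the secret block contributes mutual information. Equation (2) gives $S\le x_{\rm sec}$.

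Rounding and Theorem 2 change each remaining mode by at most $O(\sqrt{\log d}\,\log\log d)$. ∎

## V. Applications

### A. Markov time series

All these distributions occur as flows in stationary Markov processes. Let $(X_t,Y'_{t+1},Z_t)$, for $t\in\mathbb Z$, be independent copies of the chosen triple. Define the target series by $Y_t=(Y'_t,Z_t)$. Then $(X_t,Y_t)$ is a stationary Markov chain whose source series has at most $d$ symbols.

Give Bob $Y_0$. Give Alice and Eve histories of $X$ and $Y$ ending at time $-1$, of any positive finite lengths. The variables they hold beyond $(X_{-1},Y'_0,Z_{-1})$ are jointly independent of that triple. Bob's extra variable $Z_0$ is independent of all the others. Thus $M$ and $T$ are those of the triple.

The same is true of $S$ and $I_\downarrow$. Letting Eve discard her extra variables proves one inequality, and letting Alice and Bob discard theirs proves the other. Longer histories therefore do not remove the discrepancy. If $Z_t$ is instead treated as a third component of the system, both source and target have at most $d$ symbols.

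### B. Do tighter bounds help?

Reference [1] suggests turning to tighter bounds when more accuracy is needed. The next two in the hierarchy can still err by a constant fraction of $\log d$.

> **Theorem 3.** For every sufficiently large prime power $q$ there is a distribution with $|\mathcal X|=|\mathcal Y|=d=q^3+q^2+q+1$ such that
> $$S=0,\qquad I_{\downarrow\downarrow}\ge I_{\min}\ge\tfrac13\log d-O(\log\log d).$$

Here the seed is a point and a plane through it in projective three-space. Appendix C gives the proof. By Theorem 1(a), the constant $\frac13$ cannot be raised above $\frac12$.

### C. Secrecy cost

The rate of secret bits needed to create a distribution by public discussion is at least $I_\downarrow$ [9]. It is at most $\log d$, since the parties can use their key to share $X$ and let Bob sample $Y$. The distributions of Theorem 2 therefore cost asymptotically at least half as much as any distribution on the same alphabets, and they return no key.

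## VI. Conclusion

Measured intrinsic flow is the sum of a secret part and a bound part. Given $M$, $T$, $I_\downarrow$, and the alphabet size, the secret part lies in the interval
$$\max\{0,\;M+T-\log d\}\le S\le I_\downarrow .$$
Theorem 1 shows that, to leading order, it can lie anywhere in this interval. In particular, agreement among all three measured quantities does not imply that a key exists, even when each is nearly $\frac12\log d$.

These are worst-case results for large alphabets. The explicit estimate in Theorem 2 becomes positive only for $r$ near 100, so it does not quantify the error for binary data. Eve's alphabet is also larger than the others: it has $O(d^2)$ symbols in Theorem 2 and many more in Theorem 3. Bounds that incorporate Eq. (2), such as the strongest bound of Ref. [13], correctly vanish on both families. We have not determined the optimal error term in Theorem 1, the optimal constant in Theorem 3, or the optimal constant when Eve too has only $d$ symbols.

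## Appendix A: Lists Versus Decoys

We prove Lemma 1. Fractions $0/0$ are read as zero. Fix a real function $\phi$ of $K$. For a weight function $w\ge0$ of $K$ and a channel output $V$, define
$$\Lambda_V(w)=\mathbb E\Big[\min_c\mathbb E[w(\phi-c)^2|V]\Big],\qquad \sigma(w)=\min_c\mathbb E[w(\phi-c)^2].$$

It suffices to show $\Lambda_Z(w)\le\Lambda_J(w)$ for all $w$ and $\phi$. This is the standard quadratic criterion for the less-noisy order [22, 23], and we recall why it works. Let $\nu$ have positive density $w$ relative to the uniform law, and let $\mathbb E_\nu\phi=0$. Along the input laws $\nu(1+t\phi)$, the second derivative of $H[V]$ at $t=0$, in nats, is $\Lambda_V(w)-\mathbb E_\nu\phi^2$. The stated inequality therefore makes $H[Z]-H[J]$ concave in the input law. Jensen's inequality then gives $I[U:Z]\ge I[U:J]$.

### 1. Splitting the weights

Put $\rho=\kappa/(12k)$, so that $\lambda\le\kappa^2\rho/4$. If $\Pr(w>0)\le\rho$, set $\tau=0$. Otherwise, by continuity, choose $\tau>0$ with $\mathbb E\min(w,\tau)=\rho\tau$. Write
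$$w=u+v,\qquad u=\min(w,\tau),\qquad v=\int_0^\infty\mathbf 1_{\mathcal A_t}\,dt,$$
where $\mathcal A_t=\{w>\tau+t\}$. Every $\mathcal A_t$ has probability at most $\rho$. Define
$$Q=k\int_0^\infty\Pr(\mathcal A_t)\,\sigma(\mathbf 1_{\mathcal A_t})\,dt .$$
We will show
$$\Lambda_L(w)\le(1+\kappa/12)\,\sigma(u)+Q,\tag{A1}$$
$$\Lambda_J(w)\ge(1-2\kappa)\,\sigma(u)+Q.\tag{A2}$$
These imply the lemma, because $\Lambda_Z=(1-3\kappa)\Lambda_L$ and $(1-3\kappa)(1+\kappa/12)\le1-2\kappa$.

### 2. Upper bound for the list

For weights $a_i\ge0$,
$$\min_c\sum_i a_i(z_i-c)^2=\frac{\sum_{i<j}a_ia_j(z_i-z_j)^2}{\sum_ia_i}.\tag{A3}$$
Let a subscript $i$ denote evaluation at $L_i$. Then $\Lambda_L(w)=k^{-1}\,\mathbb E\min_c\sum_iw_i(\phi_i-c)^2$.

Add to this sum one more point, of weight $\tau$, located at a value $c_0$ that attains $\sigma(u)$. This can only raise the minimum. In Eq. (A3), the pair formed by entry $i$ and the new point has coefficient at most $\min(w_i,\tau)=u_i$. A pair of entries has coefficient at most
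$$\frac{w_iw_j}{\tau+w_i+w_j}\le\frac{u_iu_j}{\tau}+\min(v_i,v_j).$$
Indeed, the right side equals $w_iw_j/\tau$ if both weights are at most $\tau$, and equals $\min(w_i,w_j)$ otherwise.

For $i\ne j$ and any weight function $g$, pairwise independence gives $\mathbb E[g_ig_j(\phi_i-\phi_j)^2]=2\,\mathbb E[g]\,\sigma(g)$. Apply this to $g=u$ and to each $g=\mathbf 1_{\mathcal A_t}$. The result is $\Lambda_L(w)\le\sigma(u)+k\rho\,\sigma(u)+Q$, which is Eq. (A1).

### 3. Lower bound for the decoy

Let $\pi[\cdot]$ denote expectation over $K$ given $(W,O)$. Let $\pi'$ be the same functional evaluated at $(W,O')$, and let primes mark quantities computed from it. Given $W$, the functionals $\pi$ and $\pi'$ are independent and identically distributed, and each averages to the uniform law.

Swapping the two labels does not change their joint law. The posterior of $K$ at the output $(W,O,O')$ is therefore $(1-\kappa)\pi+\kappa\pi'$.

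The functional $\Lambda_J$ is an average of minima of linear functions of $w$, so it is homogeneous and superadditive. Hence
$$\Lambda_J(w)\ge\Lambda_J(u)+\int_0^\infty\Lambda_J(\mathbf 1_{\mathcal A_t})\,dt .$$
We bound the two kinds of terms separately. Shifting $\phi$ by a constant changes neither $\Lambda_J$ nor $\sigma$.

**The bounded part.** If $\tau=0$ there is nothing to prove. Otherwise, rescale so that $0\le u\le1$ and $\mathbb Eu=\rho$. Shift $\phi$ so that $\mathbb E[u\phi]=0$, and write $\sigma=\sigma(u)=\mathbb E[u\phi^2]$. Put $a=\pi[u]$, $b=\pi[u\phi]$, and $g=\pi[u\phi^2]$. Then
$$\sigma-\Lambda_J(u)=\mathbb E\,\frac{((1-\kappa)b+\kappa b')^2}{(1-\kappa)a+\kappa a'} .$$
The blur property gives $\mathbb Eb^2\le\lambda\sigma$ and $\operatorname{Var}a\le\lambda\rho$. By Chebyshev's inequality, $\Pr(a'<\rho/2)\le4\lambda/\rho$.

On the event $a'\ge\rho/2$, the denominator is at least $\kappa\rho/2$. By convexity of the square, this event contributes at most $2\lambda\sigma/(\kappa\rho)\le\kappa\sigma/2$.

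On the complementary event, Cauchy–Schwarz bounds the fraction by $g+\kappa g'$. Given $W$, the variable $g$ has mean $\sigma$ and is independent of $a'$. This event thus contributes at most $(4\lambda/\rho+\kappa)\sigma\le3\kappa\sigma/2$.

Adding the two contributions gives $\Lambda_J(u)\ge(1-2\kappa)\sigma(u)$.

**The sparse parts.** Let $\mathcal A$ have probability $p$, with $0<p\le\rho$. Shift $\phi$ to have mean zero on $\mathcal A$, and write $\sigma=\sigma(\mathbf 1_{\mathcal A})$. Put
$$a=\pi[\mathbf 1_{\mathcal A}],\qquad \mu=\pi[\mathbf 1_{\mathcal A}\phi]/a,\qquad R=\sigma-\mathbb E[a\mu^2]\ge0 .$$
Decomposing the variance of the mixed posterior gives
$$\Lambda_J(\mathbf 1_{\mathcal A})=R+\mathbb E\Big[\frac{\kappa(1-\kappa)\,aa'}{(1-\kappa)a+\kappa a'}(\mu-\mu')^2\Big].$$
When $a,a'\le6\rho$, the fraction is at least $k\,aa'$.

Let $\Psi=aa'(\mu-\mu')^2$. Given $W$, the means of $a$ and $a\mu$ are $p$ and $0$, and the mean of $a\mu^2$ is at most $\sigma$. It follows that $\mathbb E\Psi=2p(\sigma-R)$ and
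$$\mathbb E[\Psi;\,a>6\rho]\le\mathbb E[\,pa\mu^2+\sigma a;\ a>6\rho\,]\le\frac{p\,\mathbb E[(a\mu)^2]+\sigma\,\mathbb E[a^2]}{6\rho}.$$
The blur property gives $\mathbb E[(a\mu)^2]\le\lambda\sigma$ and $\mathbb E[a^2]\le p^2+\lambda p$. Since $p,\lambda\le\rho$, the last display is at most $p\sigma/2$. The same bound holds on the event $a'>6\rho$. Therefore
$$\Lambda_J(\mathbf 1_{\mathcal A})\ge R+k\big(2p(\sigma-R)-p\sigma\big)\ge kp\,\sigma,$$
where the last step uses $2kp\le1$. Integrating over the sets $\mathcal A_t$ completes Eq. (A2). ∎

## Appendix B: Entropy Along Curves

We prove Lemma 2 by the polynomial method [17, 19]. The counting step is a simple form of the closure bound of Nie and Wang [24].

Put $n=\lceil q/(rm)\rceil$ and $\delta=r(n-1)$. Then $q/n\le rm$ and $2\delta/(q-1)\le4/m$. For $\mathcal P\subseteq\mathbb F_q^r$, let $\mathcal P^*$ be the set of points $c(0)$, where $c$ ranges over curves of degree at most two that have $c(t)\in\mathcal P$ for more than $2\delta$ nonzero values of $t$. We claim
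$$|\mathcal P^*|\le(rm)^r\,|\mathcal P|.\tag{B1}$$

Take a product grid with $n$ values in each coordinate. By averaging, some translate of it contains a subset $\mathcal B\subseteq\mathcal P^*$ of size at least $(n/q)^r|\mathcal P^*|$. On this translate, the Lagrange interpolation polynomials of the points of $\mathcal B$ are linearly independent and have total degree at most $\delta$.

Suppose $|\mathcal B|>|\mathcal P|$. Then some nontrivial combination $P$ of these polynomials vanishes on $\mathcal P$, and it is nonzero at some $z\in\mathcal B$. Take a curve $c$ witnessing $z\in\mathcal P^*$. The polynomial $P(c(t))$ has degree at most $2\delta$ and more than $2\delta$ roots. It vanishes identically, so $P(z)=P(c(0))=0$, a contradiction. Thus $|\mathcal B|\le|\mathcal P|$, which proves Eq. (B1).

Now write $K=f(\iota)$. For $0\le j<m$ let $\mathcal P_j=\{x:\Pr(K=x)\ge2^{-j}\}$, a set of at most $2^j$ points. If $f(0)\notin\mathcal P_j^*$, then $K\in\mathcal P_j$ with conditional probability at most $4/m$. Hence
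$$\Pr(f(0)\notin\mathcal P_j^*)\le\Pr(K\notin\mathcal P_j)+4/m .$$

Let $\ell$ be the least $j$ with $f(0)\in\mathcal P_j^*$, and set $\ell=m$ if there is none. Then
$$\mathbb E\ell=\sum_{j=0}^{m-1}\Pr(\ell>j)\le\sum_{j=0}^{m-1}\Pr(K\notin\mathcal P_j)+4\le H[K]+5 .$$
Given $\ell$, the point $f(0)$ lies in a set of size at most $(rm)^r2^\ell$. So $H[f(0)]\le\log(m+1)+r\log(rm)+\mathbb E\ell$, which is the lemma. ∎

## Appendix C: Points and Planes

We prove Theorem 3. Projective three-space over $\mathbb F_q$ has $d$ points and $d$ planes. Let $O$ be a uniform line. Given $O$, let $X^\circ$ be a uniform point on it, and independently let $Y^\circ$ be a uniform plane containing it. Then $K=(X^\circ,Y^\circ)$ is uniform among incident pairs.

Take $W$ and $\Sigma$ constant. Let Eve hold a list $Z^\circ=((x_i,y_i))_{i\le k}$ of independent uniform incident pairs, with $K$ at a uniform position $\iota$.

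### 1. The blur

The best blur constant is the second eigenvalue of the walk from a line to an incident pair and back to a line. This walk stays put with probability $1/(q+1)$. Otherwise it moves to a uniform line meeting the first in a point.

The graph of meeting lines is the Grassmann graph $J_q(4,2)$. It has degree $q(q+1)^2$, and its other eigenvalues are $q^2-1$ and $-(q+1)$ [25, Sec. 9.3]. Therefore
$$\lambda=\frac1{q+1}+\frac{q-1}{(q+1)^2}\le\frac2q .$$
Choose $m=\lceil\log q\rceil$ and $k=\lfloor q/(96m^6)\rfloor$. For large $q$, this is a seed to which Proposition 1 applies.

### 2. The lower bound

Let $U$ be generated from $(X^\circ,Y^\circ,Z^\circ)$ by any channel. Let $\alpha(x,u)$ be the probability that a plane drawn from $\Pr(Y^\circ|U=u)$ contains the point $x$. Since $Y^\circ$ always contains $X^\circ$, the log-sum inequality gives
$$I[X^\circ:Y^\circ|U]\ge\mathbb E\log\frac1{\alpha(X^\circ,U)} .$$

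Let $\Theta$ be the largest number of indices $i$ for which the points $x_i$ lie in one plane. Then $\sum_i\alpha(x_i,u)\le\Theta$ for every $u$. Entropy is at most cross entropy, so using weights proportional to $\alpha(x_i,U)$ gives
$$H[\iota|Z^\circ,U]\le\mathbb E\log\Theta+\mathbb E\log\frac1{\alpha(X^\circ,U)} .$$
Also, $I[X^\circ Y^\circ:U|Z^\circ]=I[\iota:U|Z^\circ]=\log k-H[\iota|Z^\circ,U]$. Combining these three relations yields
$$I_{\min}^\circ\ge\log k-\mathbb E\log\Theta .$$

A fixed plane contains each $x_i$ independently with probability at most $1/q$, and $k\le q$. Summing over planes gives $\mathbb E\,2^\Theta\le d(1+1/q)^q\le ed$. By Jensen's inequality, $\mathbb E\log\Theta\le\log\log(ed)$. Since $\log k=\frac13\log d-O(\log\log d)$, Proposition 1 completes the proof. ∎
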